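\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ok}{\mathcal{O}_k}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
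\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dual}{\mathfrak{d}^{-1}}
\newcommand{\Nm}{\mathrm{N}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\title[The error term in counting algebraic integers]{The error term in counting algebraic integers of large degree and bounded height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50, 11R04; Secondary 11P21.}
\keywords{Heights, algebraic integers, Mahler measure, circle problem}

\begin{document}

\begin{abstract}
Let $k\neq\Q$ be a number field and let $e$ be large in terms of $[k:\Q]$. We count the algebraic integers of degree $e$ over $k$ and bounded height with the same power saving as in Landau's ideal theorem. We also bound the error term from below. The exponent of the lower bound is the true one, in mean square, for quadratic and cubic fields and, under the Lindel\"of hypothesis, for all fields. For $k=\Q(i)$, bounding the error term is equivalent to the Gauss circle problem.
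\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $k$ with ring of integers $\Ok$, discriminant $\Delta_k$, $r$ real and $s$ complex places, and put $m=r+2s$ and $q=r+s-1$. We study the number $N(\Ok(1,e),\cH)$ of algebraic integers that have degree $e$ over $k$ and absolute multiplicative Weil height at most $\cH$. Our aim is to find the true size of the error term in its asymptotic formula. It is convenient to use the variable
$$
T=\cH^{me}.
$$

Without the integrality condition, the asymptotics are due to Schanuel \cite{Schanuel} for $e=1$ and to Masser and Vaaler \cite{MV} in general. For algebraic integers, the case $e=1$ is stated in Lang's book \cite{Lang}, and the case $k=\Q$ follows from work of Chern and Vaaler \cite{CV}. Barroero \cite{Bar} treated all $k$ and $e$. For $m\geq 2$ his theorem reads
\begin{equation}\label{barroero}
N(\Ok(1,e),\cH)=C_k^{(e)}T^e(\log\cH)^q+
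\begin{cases}
O\left(T^e(\log T)^{q-1}\right),&\text{if $q\geq1$,}\\
O\left(T^{e-1/2}\right),&\text{if $q=0$,}
\end{cases}
\end{equation}
with an explicit $C_k^{(e)}>0$. He later extended it to $S$-integers \cite{BarS}, and Grizzard and Gunther \cite{GG} made the error term explicit over $\Q$. Widmer \cite{Widmer} obtained multiterm expansions for integral points of degree $e$ in affine space, when $e=1$ or the dimension is large compared with $e$. Both \cite{Bar} and \cite{Widmer} suggest that \eqref{barroero} can be refined in the same way. The recent paper of Dietmann, Shankar and Widmer \cite{DSW}, which settles quadratic integral points over $\Q$, still quotes \eqref{barroero} for general $k$.

To describe the main term, let $M_0=\lfloor\frac{e-1}{2}\rfloor$ and
$$
F_\R(w)=2^e\prod_{l=1}^{M_0}\left(\frac{2l}{2l+1}\right)^{e-2l}\prod_{l=0}^{M_0}\frac{w}{w-e+2l},
\qquad
F_\C(w)=\frac{\pi^e}{e!}\prod_{l=1}^{e}\frac{w}{w-l}.
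$$
Put $c_k=2^s/\sqrt{|\Delta_k|}$ and define a polynomial $P$ of degree $q$ by
$$
T^eP(\log T)=e\,c_k^e\Res_{w=e}\left(F_\R(w)^rF_\C(w)^s\frac{T^w}{w}\right).
$$
Its leading term gives the main term of \eqref{barroero}. Finally, we set
$$
E(T)=N(\Ok(1,e),\cH)-T^eP(\log T),\qquad
\|E\|_T=\left(\frac1T\int_T^{2T}|E(Y)|^2dY\right)^{1/2},
$$
and
$$
\gamma=\frac12+\frac1{2m}.
$$
Implied constants may depend on $k$, $e$ and on an arbitrarily small $\epsilon>0$, and $T$ is always sufficiently large.

\begin{theorem}\label{thm1}
For every $m\geq2$ there is an effectively computable $e_0(m)$ such that the following holds for every number field $k$ of degree $m$ and every $e\geq e_0(m)$.
\begin{enumerate}[\upshape(i)]
\item We have $E(T)\ll T^{e-\frac2{m+1}}(\log T)^q$.
\item We have
$$
T^{e-\gamma}(\log T)^q\ll\|E\|_T\ll T^{e-\min\{\gamma,2/m\}+\epsilon}.
$$
In particular, $\|E\|_T=T^{e-\gamma+o(1)}$ if $k$ is quadratic or cubic.
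\item Under the Lindel\"of hypothesis for $k$ we have $E(T)\ll T^{e-1/2+\epsilon}$ and $\|E\|_T=T^{e-\gamma+o(1)}$, whatever the degree of $k$.
\end{enumerate}
\end{theorem}

Here the Lindel\"of hypothesis is the bound $L(\frac12,\chi)\ll\|\chi\|^\epsilon$ for the unitary Hecke characters $\chi$ of $k$ that are unramified at all finite places, where $\|\chi\|$ is the analytic conductor.

When $q=0$ the oscillating term has a simple closed form.

\begin{theorem}\label{thm2}
Let $k$ be imaginary quadratic, let $e\geq e_0(2)$, and put
$$
\cR_k(T)=|\{a\in\Ok:|a|^2\leq T\}|-\frac{2\pi T}{\sqrt{|\Delta_k|}}.
$$
Then
$$
N(\Ok(1,e),\cH)=C_k^{(e)}T^e+\frac{e}{(e-1)!}\left(\frac{2\pi T}{\sqrt{|\Delta_k|}}\right)^{e-1}\cR_k(T)+O\left(T^{e-3/4}\right).
$$
\end{theorem}

Here are two examples, both with $e\geq e_0(2)$. Over $\Q(\sqrt2)$, the error $O(\cH^{2e^2})$ of \eqref{barroero} becomes a second main term plus $O(\cH^{2e^2-4e/3}\log\cH)$, and the remainder has size $\cH^{2e^2-3e/2+o(1)}$ in mean square. Over $\Q(i)$, the bound $E(T)\ll T^{e-1+\vartheta}$ holds if and only if the remainder in the Gauss circle problem is $O(T^\vartheta)$. See \cite{CGZZ} for recent work on that problem.

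As in \cite{Bar}, we count monic polynomials of bounded Mahler measure. The region they fill has edges and ruled faces, so the usual theorems on lattice points in curved bodies do not apply. We show instead that the sums over all coefficients but the constant one can be replaced by integrals, at a cost of $O(T^{e-\gamma})$ (Theorem \ref{thmred}). If many roots lie on each side of the unit circle, Weyl differencing produces a multilinear form of large rank. If not, a frequency can contribute only when it almost satisfies a short linear recurrence, and integrality then makes the recurrence exact.

Several devices are borrowed. Cutting the region into pieces and balancing each piece goes back to Schmidt \cite{Schmidt} and Widmer \cite{Widmer}. The use of Hankel determinants is modelled on Pisot \cite{Pisot}. The restriction of a multilinear form to subspaces is a Gaussian version of an argument of Lovett \cite{Lovett}. The Schur--Cohn recursion was used to compute volumes by Fam \cite{Fam}. The remaining sum over the constant coefficient is treated by the classical methods of Hecke and Landau \cite{Landau}.

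Our $e_0(m)$ is very large. For smaller $e$ we only have the routine estimate of Remark \ref{remall}. One may ask whether $E(T)\ll T^{e-\gamma+\epsilon}$ for all $k$ and $e$. We do not prove this; by Theorem \ref{thm2}, it contains Hardy's conjecture on the circle problem.

\section{Reduction to the constant coefficient}

In this section we pass to polynomials, state our main technical result, and derive it from three estimates that are proved later. From now on $m\geq2$.

The letter $v$ runs over the infinite places of $k$. We put $d_v=[k_v:\R]$ and $k_\infty=\prod_vk_v$, so that $\Ok$ is a lattice of covolume $1/c_k$ in $k_\infty$. For $x\in k_\infty$ let $|x|_v=|x_v|^{d_v}$, $\Nm(x)=\prod_v|x|_v$ and $\psi(x)=\exp(2\pi i\Tr x)$. The lattice dual to $\Ok$ is the inverse different $\dual$. For a set $I$ of places we write $m_I=\sum_{v\in I}d_v$ and $\Nm_I(x)=\prod_{v\in I}|x|_v$.

Given positive reals $R_v$, put $X=\prod_vR_v^{d_v}$. By Dirichlet's theorem there is a unit $u$ with $|u_v|R_v\asymp X^{1/m}$ for all $v$. Hence, for a fixed fractional ideal $\mathfrak a$ and any $y\in k_\infty$,
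\begin{equation}\label{box}
\begin{split}
|\{a\in\mathfrak a:|a_v-y_v|\leq R_v\text{ for all }v\}|&\ll1+X,\\
|\{a\in\mathfrak a\setminus\{0\}:|a_v|\leq R_v\text{ for all }v\}|&\ll X.
\end{split}
\end{equation}
We call $(R_v)$ a \emph{shape} of size $X$ if all $R_v$ lie in $\{1,2,4,\dots\}$. There are $O((\log2X)^q)$ shapes of size $X$. We fix a smooth $\phi\geq0$, supported in $[\frac12,2]$, with $\sum_{i\geq0}\phi(2^{-i}x)=1$ for $x\geq1$.

For a complex polynomial $g$, let $M(g)$ be its Mahler measure and $\|g\|$ the Euclidean norm of its coefficients. In bounded degree, $M(g)\asymp\|g\|$ and so $\|gg'\|\asymp\|g\|\|g'\|$ (\cite{BG}, Section 1.6). We identify $f=z^e+a_1z^{e-1}+\dots+a_e$ with $(a_1,\dots,a_e)\in k_\infty^e$ and set
$$
\cM(f)=\prod_vM(f_v)^{d_v},\qquad Z(T)=\{f\in k_\infty^e:\cM(f)\leq T\}.
$$
For $0\leq n\leq e-1$, let $\mu_n$ be the product of the counting measure on $\Ok$ in the variables $a_1,\dots,a_n,a_e$ and of $c_k\,da_i$ in the other variables. Put
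$$
\cN_n(T)=\mu_n(Z(T)).
$$
Thus $\cN_{e-1}(T)$ counts the polynomials of $\Ok[z]$ in $Z(T)$, while $\cN_0(T)$ is a single sum over $a_e\in\Ok$ of volumes of slices. By \eqref{box}, the terms with $a_e=0$ contribute $O(T^{e-1}(\log T)^q)$ to each $\cN_n(T)$.

By Lemma 2.3 and the proof of Corollary 2.2 of \cite{Bar},
\begin{equation}\label{poly}
N(\Ok(1,e),\cH)=e\,\cN_{e-1}(T)+O\left(T^{e-1}(\log T)^{2q+1}\right).
\end{equation}
Chern and Vaaler \cite{CV} proved that $\int_{\R^e}M(f)^{-w}df=F_\R(w)$ and $\int_{\C^e}M(f)^{-2w}df=F_\C(w)$ for $\re w>e$. By Mellin inversion, $\Vol Z(T)$ is the sum of the residues of $F_\R^rF_\C^sT^w/w$. Therefore
\begin{equation}\label{volume}
e\,c_k^e\Vol Z(T)=T^eP(\log T)+O\left(T^{e-1}(\log T)^q\right).
\end{equation}

\begin{remark}\label{remall}
For every $e\geq1$ one has $E(T)\ll T^{e-1/m}(\log T)^q$, by the partition method of \cite{Widmer}. Indeed, cut $Z(T)$ into the pieces where $R_v\leq\|f_v\|<2R_v$. Multiplied by a suitable unit, each piece is a semialgebraic set of bounded complexity and diameter $O(X^{1/m})$. By \cite{BW}, Theorem 1.3, it contributes an error $O(X^{e-1/m})$, and it remains to sum over the shapes of size $X\ll T$.
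\end{remark}

\begin{theorem}\label{thmred}
If $e\geq e_0(m)$, then $\cN_{e-1}(T)=\cN_0(T)+O(T^{e-\gamma})$.
\end{theorem}

Put $T^\pm=T\pm T^{-m!}$. The theorem follows at once from the next three statements, which are proved in Sections \ref{secmid}, \ref{secfirst} and \ref{secconst}.

\begin{proposition}\label{propmid}
There is an $n=n(m)$ such that, if $e$ is large in terms of $m$,
$$
\cN_n(T^-)-O(T^{e-7/8})\leq\cN_{e-1}(T)\leq\cN_n(T^+)+O(T^{e-7/8}).
$$
\end{proposition}

\begin{proposition}\label{propfirst}
If $e$ is large in terms of $m$ and $n$, then
$$
\cN_n(T)=\cN_0(T)+O(T^{e-\gamma}).
$$
\end{proposition}

\begin{lemma}\label{lemjump}
For $e\geq3$ we have $\cN_0(T^+)-\cN_0(T^-)\ll T^{e-1+\epsilon}$.
\end{lemma}

Together with \eqref{poly} and \eqref{volume}, Theorem \ref{thmred} gives the following.

\begin{corollary}\label{corD}
Let $D(T)=\cN_0(T)-c_k^e\Vol Z(T)$. If $e\geq e_0(m)$, then
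$$
E(T)=eD(T)+O(T^{e-\gamma}).
$$
\end{corollary}

\section{Roots and the unit circle}

This section is local. We let $\K$ be $\R$ or $\C$ and $d=[\K:\R]$. The parameter $R$ is large, and a quantity is \emph{negligible} if it is $O(R^{-L})$ for every $L$. We consider polynomials $F\in\K[z]$ of degree $\ell$ with $\|F\|\ll1$ and a given leading coefficient, and we use the Lebesgue measure on the other coefficients. Implied constants may depend on $\ell$.

\begin{definition}
Let $0<\kappa<1/4$ and $B\geq1$. We call $F$ good if there are radii $\frac12<\varrho^-<1<\varrho^+<2$ such that $|F|\geq R^{-\kappa}$ on both circles $|z|=\varrho^\pm$, and at most $B$ roots of $F$ lie between them.
\end{definition}

The point of the next lemma is that $B$ does not depend on $\ell$.

\begin{lemma}\label{lemgood}
Given $\kappa$ and $L$, there is an integer $B=B(\kappa,L)$ with the following property. For $\ell>B$, the polynomials within $O(R^{-2\kappa})$ of one that is not good form a set of measure $O(R^{-L})$.
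\end{lemma}

\begin{proof}
Take integers $j\geq2+2L/\kappa$ and $B\geq j+4jL/\kappa$, and put $\delta=R^{-\kappa/(2j)}$. For each $F$ choose $\varrho^\pm$ within $\delta$ of $1$ so that both circles have distance $\gg\delta$ from all roots. If $F$ is not good, there are two possibilities.

Suppose $|F(z_0)|<R^{-\kappa}$ at a point of one of the circles. Then $F^{(i)}(z_0)\ll\delta^{-i}|F(z_0)|\leq R^{-\kappa/2}$ for $0\leq i<j$. These bounds persist if we move $F$ by $O(R^{-2\kappa})$ and move $z_0$ to a grid of mesh $R^{-\kappa/2}$. Once $z_0$ and the higher coefficients are fixed, they confine the last $j$ coefficients to a ball of radius $O(R^{-\kappa/2})$. This gives measure $O(R^{\kappa-j\kappa/2})=O(R^{-L})$.

Otherwise $F$ has a monic factor in $\K[z]$ of degree $b\in\{B,B+1\}$ whose roots are within $\delta$ of the unit circle. The monic polynomials of degree $b$ in $\K[z]$ with all roots on the circle have a $\delta$-net of $O(\delta^{-db/2})$ elements. Modulo one of these, $F$ and its perturbations have remainder $O(\delta)$. This gives measure $O(\delta^{db-db/2})=O(R^{-L})$.
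\end{proof}

A \emph{good ball} is a ball of radius $O(R^{-2\kappa})$ with a good centre. We have $|F|\geq R^{-\kappa}/2$ on the two circles for all $F$ in the ball, and even in a concentric complex ball of radius $\gg R^{-\kappa}$. Choose one of the regions
\begin{equation}\label{regions}
\varrho^-<|z|<\varrho^+,\qquad|z|<\varrho^+,\qquad|z|>\varrho^-,
\end{equation}
and let $G$ be the monic factor of $F$ formed with the roots in that region. Its degree is constant on the ball. The \emph{fibre} over $G$ is the set of multiples of $G$ in the ball, and
$$
dF=|\Res(G,F/G)|^d\,dG\,d(F/G),
$$
where $\Res$ now denotes the resultant. On a fibre the resultant is a polynomial whose complex zeros are at distance $\gg R^{-\kappa}$. So the $i$-th derivatives of this density are $O(R^{i\kappa})$ times the density itself. Integration by parts now gives the following.

\begin{lemma}\label{lemfibre}
Let $W$ be supported inside a good ball and let $g$ be a unit vector parallel to a given fibre. Suppose that $\partial_g^iW\ll Y^i$ on this fibre for all $i\geq0$, where $Y\geq R^\kappa$. Let $\zeta$ be a real linear form with $|\zeta(g)|\gg YR^c$ for a fixed $c>0$. Then the average of $W\exp(i\zeta)$ over the fibre, with respect to the above density, is negligible.
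\end{lemma}

Let $\cS_\ell$ be the set of monic polynomials of degree $\ell$ in $\K[z]$ with all roots in $|z|<1$, and let $\cS_\ell(y)$ be the slice with constant coefficient $y$. Write $g^*(z)=z^{\deg g}\overline g(1/z)$. By the Schur--Cohn criterion, for $|y|<1$ the map
\begin{equation}\label{schur}
\cS_{\ell-1}\longrightarrow\cS_\ell(y),\qquad g\longmapsto zg+yg^*,
\end{equation}
is a bijection. It is affine over $\R$, with determinant
$$
J_\ell(y)=\begin{cases}(1-y)^{\lfloor(\ell-1)/2\rfloor}(1+y)^{\lceil(\ell-1)/2\rceil},&\text{if $\K=\R$,}\\(1-|y|^2)^{\ell-1},&\text{if $\K=\C$.}\end{cases}
$$
For $\ell\geq1$ we set $J_\ell(y)=0$ when $|y|\geq1$. We also set $\cS_0(1)=\{1\}$ and $J_0=1$.

\begin{lemma}\label{lemsmooth}
Let $\ell$ be large in terms of $n$ and $K$, and let $\Pi$ be a polynomial in the real coordinates of $g\in\cS_\ell$. Project $\cS_\ell$ to the coefficients of $z^{\ell-1},\dots,z^{\ell-n}$ and $z^n,\dots,z,1$. Then the image of the measure $\Pi\,dg$ has a density of class $C^K$.
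\end{lemma}

\begin{proof}
Let $\zeta$ be a real linear form in these coefficients, with $R=\|\zeta\|$ large. It suffices to show that $\int_{\cS_\ell}\Pi\exp(i\zeta)\ll R^{-L}$ for $L=K+4n+3$. Take $\kappa=1/8$, $B=B(\kappa,L)$ and $\ell>2n+B$, and use a smooth partition of unity at scale $R^{-1/4}$. By Lemma \ref{lemgood} only good balls matter.

On a good ball take the first region in \eqref{regions}. The indicator function of $\cS_\ell$ is constant on each fibre. As $G$ is monic and $|G(0)|\asymp1$, the coefficients of $\zeta$ are recovered from its restrictions to the lines $\K z^iG$, $0\leq i<\ell-\deg G$, by two triangular systems with bounded inverses. So $|\zeta(g)|\gg R$ for some unit vector $g$ parallel to the fibre, and Lemma \ref{lemfibre} applies with $Y=R^{1/4}$.
\end{proof}

By \eqref{schur}, integrals of continuous functions over $\cS_\ell(y)$ are continuous in $y$. Hence, for every $|y|<1$, the density for the slice $\cS_\ell(y)$ is the restriction of the density in the lemma.

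Finally we introduce coordinates on the monic $f\in\K[z]$ of degree $e\geq3$ with $f(0)=a\neq0$. Those with a root on the unit circle form a null set. Suppose that exactly $\ell$ roots lie outside the circle, and write $f=f_+f_-$, where $f_+$ is the monic factor formed with these roots. Put $x=f_+(0)$. Then
$$
M(f)=|x|,\qquad f_+(z)=xz^\ell g(1/z),\qquad g\in\cS_\ell(1/x),\qquad f_-\in\cS_{e-\ell}(a/x).
$$
Let $\Pi(g,f_-)=|\prod(1-\alpha\alpha')|^d$, where $\alpha$ and $\alpha'$ run over the roots of $g$ and $f_-$. This is a polynomial in the real coordinates, since the product is positive when $\K=\R$. We have $|\Res(f_+,f_-)|^d=|x|^{d(e-\ell)}\Pi$, and therefore
\begin{equation}\label{measure}
da_1\cdots da_{e-1}=|x|^{d(e-1)}\,\Pi(g,f_-)\,dg\,df_-\,d^\times x.
\end{equation}
Here $dg$ and $df_-$ are the Lebesgue measures on the slices. If $0<\ell<e$, then $d^\times x=dx/|x|^d$ on $|x|>\max\{1,|a|\}$. If $\ell=0$ or $\ell=e$, then $d^\times x$ is the unit mass at $x=1$ or $x=a$, respectively. By \eqref{schur},
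\begin{equation}\label{rho}
\rho_\ell(y',y):=\int_{\cS_\ell(y')}\int_{\cS_{e-\ell}(y)}\Pi=J_\ell(y')J_{e-\ell}(y)\Pi_\ell(y',y)
\end{equation}
for a polynomial $\Pi_\ell$ in the real coordinates of $y'$ and $y$.

\section{The middle coefficients}\label{secmid}

In this section we prove Proposition \ref{propmid}. We use the constants
\begin{gather*}
\eta=\frac1{40},\qquad A=2m(m!+2),\qquad\kappa=\frac{\eta^2}{50A},\\
B=B(\kappa,m),\qquad C=B(A+m)+1,\qquad J=10C/\eta.
\end{gather*}
An integer $b\geq B$ will be chosen in Lemma \ref{lemhigh}, and then $n=4Cb+2b$. All of these depend only on $m$. The degree $e$ is chosen last.

Take smooth compactly supported functions of $\log\cM(f)$ that lie between the indicator functions of $Z(T^-)$ and $Z(T)$, and between those of $Z(T)$ and $Z(T^+)$. We can choose them so that their Fourier transforms have $L^1$-norm $O(\log T)$ and decay rapidly beyond $T^{m!+2}$. Split the integrals against $\mu_{e-1}$ and $\mu_n$ with the weights $\prod_v\phi(\|f_v\|/R_v)$. Only shapes of size $X\ll T$ occur, and those with $X\leq T^{1/2}$ contribute $O(T^{e-1})$.

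For each of the other shapes put $R=X^{1/m}$, take a unit $u$ with $|u_v|R_v\asymp R$, and set $F=uf/R$. Then $\|F\|\ll1$, the leading coefficient of $F$ is fixed, and the weight becomes a function $w(F)$ with bounded derivatives. The measure $X^{-e}\mu_i$ becomes a measure $\nu_i$. Here $\nu_{e-1}$ gives mass $X^{-e}$ to each point of $\Lambda=R^{-1}\Ok^e$, and $\nu_n$ is an average of translates of $\nu_{e-1}$. Since $9/10>7/8$, it is enough to prove
\begin{equation}\label{goal}
\int w(F)\cM(F)^{it}\,d(\nu_{e-1}-\nu_n)\ll R^{-9m/10}\qquad\text{for }|t|\leq R^A.
\end{equation}

With a smooth partition of unity at scale $R^{-2\kappa}$, write $w$ as a sum of functions $\omega$. Each is supported inside a \emph{block} $\cB$, that is, a product over $v$ of balls of radius $R^{-2\kappa}$, and the blocks have bounded overlap. Every translate of $\nu_{e-1}$ gives a block mass $O(\Vol\cB)$. By Lemma \ref{lemgood}, at a cost of $O(R^{-m})$, we may keep only the blocks all of whose balls are good. Fix one and put $W=\omega\cM^{it}$.

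Let $\langle\cdot\rangle_v$ denote the mean over the circle $|z|=\varrho_v^+$, and let $G_v^0$ be the factor of $F_v$ attached to the first region in \eqref{regions}. By Jensen's formula, near the block,
$$
\log\cM=\Phi+\Theta+\text{const},\qquad\Phi=\sum_vd_v\langle\log|F_v|\rangle_v,\qquad\Theta=\sum_vd_v\log M(G_v^0).
$$
The $i$-th derivatives of $\Phi$ are $O(R^{i\kappa})$ for $i\geq1$. The function $\Theta$ is not smooth, but it essentially depends on few variables.

\begin{lemma}\label{lemtheta}
Let $F$ lie in the doubled block. For $g\in k_\infty[z]$ of degree less than $e$, let $\pi(g)$ be the tuple of the remainders of $g_v$ modulo $(G_v^0)^J$. If $\|g\|,\|g'\|\leq R^{-\eta/5}$ and $\|\pi(g-g')\|\ll R^{-C}$, then
$$
t\,\Theta(F+g)-t\,\Theta(F+g')\ll R^{-m}.
$$
\end{lemma}

\begin{proof}
When $F$ is replaced by $F+g$, the $l$-th power sum of the roots of $G_v^0$ changes by
$$
-\frac l{2\pi i}\oint z^{l-1}\log(1+g_v/F_v)\,dz,
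$$
where we integrate over the boundary of the annulus. There $g_v/F_v\ll R^{-\eta/10}$, so we may keep only $J$ terms of the logarithmic series, with an error $O(R^{-C})$. By Cauchy's theorem these terms depend only on $\pi(g)$, and they do so with Lipschitz constant $O(R^\kappa)$. Hence the factors belonging to $F+g$ and $F+g'$ differ by $O(R^{\kappa-C})$. Their degree is at most $B$, so their roots differ by $O(R^{(\kappa-C)/B})=O(R^{-A-m})$.
\end{proof}

We say that the block is of the \emph{first kind} if $|t|\geq R^\eta$ and, for some $v$, at least $b$ roots of $F_v$ lie on each side of the circle $|z|=\varrho_v^+$. Otherwise it is of the \emph{second kind}.

\begin{lemma}\label{lemhigh}
If $b$ is large in terms of $m$, then $\int W\,d\nu\ll R^{-m}\Vol\cB$ for every block of the first kind and every translate $\nu$ of $\nu_{e-1}$.
\end{lemma}

\begin{proof}
Write $|t|=R^{h\theta+\eta/10}$ with an integer $3\leq h\leq4A/\eta$ and $\eta/4\leq\theta\leq\eta/3$. Then $(h+1)\kappa\leq\eta/10$. Let $g_1,\dots,g_h$ be independent random elements of $\Lambda$, with probabilities proportional to $\exp(-R^{2\theta}\|g_i\|^2)$, and let $g$ be their sum. Outside an event of negligible probability, $\|g_i\|\leq R^{-\theta}\log R$ for all $i$. As $\nu$ is invariant under $\Lambda$, it suffices to show that $\Ex\,W(F+g)\ll R^{-m}$ for each $F$ in the doubled block.

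We first separate the variables. The linear map $\pi$ has real rank at most $mJB$. Divide the range $\|g_i\|\leq R^{-\theta}\log R$ into $O(R^{CmJB})$ cells, on each of which $\pi$ varies by at most $R^{-C}$. By Lemma \ref{lemtheta}, on a product of $h$ cells $t\Theta(F+g)$ is constant up to $O(R^{-m})$. The Taylor polynomial of degree $h$ of $t\Phi(F+g)$ is the multilinear form
$$
L(g_1,\dots,g_h)=(-1)^{h-1}(h-1)!\,t\sum_vd_v\re\left\langle g_1\cdots g_h/F^h\right\rangle_v
$$
plus terms that each omit at least one $g_i$. Since $|t|(R^{\kappa-\theta}\log R)^{h+1}\ll1$, the Taylor remainder has bounded derivatives at scale $R^{-\theta}\log R$. So does $\omega(F+g)$. By Fourier inversion, the corresponding factor of $W$ is an integral of additive characters of $g$ against a measure of bounded total variation.

We are left with $O(R^{hCmJB})$ expressions $\Ex\,\beta_1\cdots\beta_h\exp(iL)$, where $|\beta_i|\leq1$ and $\beta_i$ does not depend on $g_i$. By $h$ applications of the Cauchy--Schwarz inequality, the $2^h$-th power of the absolute value of each is at most
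$$
\Sigma=\Ex\exp\left(iL(g_1-g_1',\dots,g_h-g_h')\right),
$$
where the $g_i'$ are independent copies of the $g_i$.

Fix all but one of these $2h$ variables, with norms at most $R^{-\theta}\log R$. The phase is affine in the remaining one, with gradient
$$
\ll|t|R^{h\kappa}(R^{-\theta}\log R)^{h-1}\ll R^\eta.
$$
The non-zero vectors of the lattice dual to $\Lambda$ have length $\gg R$. So, by Poisson summation, we may replace this variable by a continuous Gaussian with a negligible error. Doing so for each variable in turn, we replace $\Sigma$ by $\Ex\exp(iR^{-h\theta}L(g_1,\dots,g_h))$, where now the $g_i$ are standard Gaussian vectors in $k_\infty^e$.

For a linear form $\lambda$ and a standard Gaussian vector $g$ we have $\Ex\exp(i\lambda(g))=\exp(-\|\lambda\|^2/2)$. This can only increase if $\lambda$ is composed with a linear map of norm at most $1$. We apply this to one variable after another. Let $v$ be the place in the definition of the first kind, and write $F_v=U_-U_+$, where $U_-$ is monic and collects the roots in $|z|<\varrho_v^+$. Both factors are bounded and have degree at least $b$. With $b'=\lfloor b/h\rfloor$ and a small constant $c>0$, we substitute at $v$
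$$
g_1=c\,U_+y_1,\quad\deg y_1<\deg U_-,\qquad g_i=c\,zU_-y_i,\quad\deg y_i<b'\quad(i\geq2),
$$
and we substitute $0$ at the other places. The $y_i$ are standard Gaussian, and the phase becomes a constant multiple of
$$
R^{\eta/10}\re\frac1{2\pi i}\oint_{|z|=\varrho_v^+}\frac{y_1Y}{U_-U_+^{h-1}}\,dz,\qquad Y=z^{h-2}y_2\cdots y_h.
$$
Note that $\deg Y<\deg U_-$. For $0\leq l<\deg U_-$, evaluate the integral at the remainder $y_1$ of $z^lU_+^{h-1}$ modulo $U_-$, which is bounded. We obtain the first $\deg U_-$ Laurent coefficients of $Y/U_-$ at infinity, and these determine $Y$ by a bounded linear map. Hence, as a linear form in $y_1$, the phase has norm
$$
\gg R^{\eta/10}\|Y\|\gg R^{\eta/10}\|y_2\|\cdots\|y_h\|.
$$
So the average over $y_1$ is negligible unless $\|y_i\|\leq R^{-\eta/(20h)}$ for some $i\geq2$. This gives $\Sigma\ll R^{-\eta b'/(20h)}$. It remains to choose $b$ so that
$$
\frac{\eta\lfloor b/h\rfloor}{20h\,2^h}\geq hCmJB+m\qquad\text{for all }3\leq h\leq4A/\eta.\qedhere
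$$
\end{proof}

Thus the blocks of the first kind contribute $O(R^{-m})$ to \eqref{goal}. On a block of the second kind we choose, for each $v$, one of the regions \eqref{regions}. If $|t|<R^\eta$ we take the first. Otherwise we take the second if fewer than $b$ roots lie in $|z|<\varrho_v^+$, and the third if not. The corresponding factor $G_v$ has degree at most $2b$.

Let $g\in k_v[z]$ be a multiple of $zG_v$ with $\deg g<e$ and $\|g\|=1$. For the second and third regions, $M(F_v)$ is $M(G_v)$ times the modulus of the constant, respectively the leading, coefficient of $F_v/G_v$. So it is constant in the direction $g$. For the first region, $\Theta$ is constant in this direction. In all cases
\begin{equation}\label{slow}
\partial_g^iW\ll R^{i(\eta+2\kappa)}.
\end{equation}

Let $\varphi$ be a fixed smooth probability density rescaled to a ball of radius $R^{-C}$. By Lemma \ref{lemtheta}, $W$ varies by $O(R^{-m})$ on such balls. So we may replace $\nu_{e-1}-\nu_n$ by its convolution with $\varphi$, which has the density
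\begin{equation}\label{series}
c_k^e\sum_{\xi\in\Xi}\widehat\varphi(R\xi)\,\psi(R\,\xi(F)).
\end{equation}
Here $\xi\in(\dual)^e$ is viewed as a linear form in the coefficients of $1,z,\dots,z^{e-1}$, and $\Xi$ is the set of those $\xi$ with $\xi(z^i)\neq0$ for some $1\leq i\leq e-1-n$. The terms with $\|\xi\|>R^C$ have a negligible sum.

Call $(G_v)$ \emph{resonant} if there is a $\xi\in\Xi$ with $\|\xi\|\leq R^C$ such that
\begin{equation}\label{res}
|\xi_v(g)|\leq R^{-1+2\eta}\|g\|\quad\text{for all $v$ and all $g\in zG_vk_v[z]$ with $\deg g<e$.}
\end{equation}
By \eqref{slow} and Lemma \ref{lemfibre}, the fibres that are not resonant make a negligible contribution. We show that the others lie in a small set. If $\sigma$ is a complex embedding of an extension of $k$, we write $F_\sigma$ for the polynomial $F_v$ or $\overline F_v$ that corresponds to $\sigma|_k$, and similarly $G_\sigma$.

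\begin{lemma}\label{lemres}
Let $\varepsilon=Cn/(e-2n)$, and let $e$ be so large that $0<(m+n+1)\varepsilon<\eta$. Suppose that $F$ lies in a resonant fibre. Then there are a non-zero $Q\in\Ok[z]$, with $\deg Q\leq n$ and $\|Q\|\ll R^\varepsilon$, and a root $\beta$ of $Q$ such that
\begin{equation}\label{small}
\prod_{\sigma:k(\beta)\to\C}\frac{R^{1-3\eta}\,|F_\sigma(\sigma\beta)|}{\max\{1,|\sigma\beta|\}^{e-1}}\ll1.
\end{equation}
\end{lemma}

\begin{proof}
Take $\xi$ as in \eqref{res}. Let $V_j$ be the space of polynomials of degree at most $j$, and let $H_j$ be the Hankel matrix of the pairing $(g,g')\mapsto\xi(zgg')$ on $V_j\times V_{e-2-j}$. At each place $v$, the entries of $H_n$ are $O(R^C)$, and the pairing has norm $O(R^{-1/2})$ on $G_vV_{n-2b}\times V_{e-2-n}$. So all but $2b$ singular values are $O(R^{-1/2})$, and the minors of size $n+1$ are
$$
\ll R^{2bC-(n+1-2b)/2}=R^{-1/2}.
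$$
They lie in a fixed fractional ideal, and hence they vanish.

Let $j\leq n$ be minimal such that the left kernel of $H_j$ contains some non-zero $Q\in k[z]$. Since $\xi\in\Xi$, the polynomial $Q$ is not constant, and $j\geq1$. The matrix $H_{j-1}$ has rank $j$. Its right kernel has dimension $e-2j$ and contains $QV_{e-2j-1}$, so the two spaces are equal. The height of the kernel is that of the row space (\cite{BG}, Section 2.8), which is $O(R^{Cn})$. On the other hand, Gauss's lemma and $\|Qg\|\asymp\|Q\|\|g\|$ show that the height of $QV_{e-2j-1}$ is $\asymp H(Q)^{e-2j}$, where $H(Q)$ is the projective height. Thus $H(Q)\ll R^\varepsilon$. After scaling we have $Q\in\Ok[z]$ and $\|Q\|\ll R^\varepsilon$.

Let $\beta$ be a root of $Q$; its conjugates are $O(R^{m\varepsilon})$. The coefficients of $Q_1=Q/(z-\beta)$ are algebraic integers with conjugates $O(R^\varepsilon)$. Put $c=\xi(zQ_1)$. Since $Q$ lies in the left kernel of $H_j$,
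$$
\xi(zQ_1g)=c\,g(\beta)\qquad\text{for }g\in V_{e-1-j}.
$$
As $H_{j-1}$ has rank $j$, we get $c\neq0$, and so $\prod_\sigma|\sigma c|\gg1$. Apply $\sigma$ to the identity, take $g=G_\sigma$, and use \eqref{res}, separating real and imaginary parts at a real place. This gives
$$
|\sigma c|\,|G_\sigma(\sigma\beta)|\ll R^{-1+2\eta+\varepsilon}\|G_\sigma\|.
$$
Moreover $\|F_\sigma/G_\sigma\|\ll\|G_\sigma\|^{-1}$, and therefore
$$
|\sigma c|\,|F_\sigma(\sigma\beta)|\ll R^{-1+2\eta+(m+1)\varepsilon}\max\{1,|\sigma\beta|\}^{e-1}.
$$
The product over $\sigma$ gives \eqref{small}.
\end{proof}

Let $\cX$ be the set of $F$ with $\|F\|\ll1$ that satisfy the conclusion of Lemma \ref{lemres}. The density \eqref{series} is the difference of two averages of translates of $\nu_{e-1}$. So the next lemma completes the proof of \eqref{goal} and of Proposition \ref{propmid}.

\begin{lemma}
For every translate $\nu$ of $\nu_{e-1}$ we have $\nu(\cX)\ll R^{-9m/10}$.
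\end{lemma}

\begin{proof}
There are $O(R^{\varepsilon m(n+1)})$ choices for $\beta$; fix one. Choose an integer $1\leq l\leq mn+1$ with $|\sigma\beta^{e-1}+l|\geq\frac12$ for all $\sigma$. Then $|\sigma\beta^{e-1}+l|\gg\max\{1,|\sigma\beta|\}^{e-1}$. The relevant points of the support of $\nu$ lie in $O(X^{e-1})$ families
$$
F+R^{-1}x(z^{e-1}+l),\qquad x\in\Ok,\quad\|x\|\ll R.
$$
In such a family, \eqref{small} implies $\prod_\sigma R^{-3\eta}|\sigma x-y_\sigma|\ll1$ for certain $y_\sigma\in\C$. Above each $v$, replace all factors by the smallest one. We find that $\Nm(x-y)\ll R^{3\eta m}$ for one of $O(1)$ points $y\in k_\infty$.

By \eqref{box}, only $O(1)$ elements $x$ have $|x_v-y_v|\leq R^{-m}$ for some $v$. The others lie in $O((\log R)^m)$ boxes, each with $O(R^{3\eta m})$ points. Altogether
$$
\nu(\cX)\ll R^{-m+3\eta m+\varepsilon m(n+1)}(\log R)^m\ll R^{-m+4\eta m}.\qedhere
$$
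\end{proof}

\section{The first coefficients}\label{secfirst}

In this section we prove Proposition \ref{propfirst}. We need a standard estimate, which will be used again in Section \ref{secconst}.

\begin{lemma}\label{lemcurv}
Let $I$ be a non-empty set of places, let $j\geq1$, and let $K$ be large in terms of $m$. For $v\in I$, let $h_v\in k_v[u]$ be of degree $j$ and sufficiently close to $\pm u^j$. Let $w$ be supported where $\frac12\leq|u_v|\leq2$ for all $v\in I$. Then, uniformly in $Y>0$ and $\zeta\in\prod_{v\in I}k_v$,
$$
\int_{\Nm_I(u)\leq Y}w(u)\prod_{v\in I}\psi(\zeta_vh_v(u_v))\,du\ll\|w\|_{C^K}(1+\|\zeta\|)^{-(m_I+1)/2}.
$$
\end{lemma}

\begin{proof}
After a partition of unity we take the $h_v(u_v)$ as coordinates. If $h_v=\pm u^j$, the boundary is again a level set of $\log\Nm_I$. The Hessian of this function is a non-degenerate quadratic form. It takes the value $-m_I$ at the radius vector, whose orthogonal complement is the tangent space. So the Gaussian curvature of the boundary does not vanish, and this persists under small perturbations. The claim is now the classical decay estimate for such domains, which follows from the divergence theorem and stationary phase (\cite{Stein}, Chapter VIII). For $m_I=1$ it is one integration by parts.
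\end{proof}

Let $p_i(f)$ be the $i$-th power sum of the roots of $f$. By Newton's identities, $p_i$ is $-ia_i$ plus an integral polynomial in $a_1,\dots,a_{i-1}$. The map $(a_1,\dots,a_n)\mapsto(p_1,\dots,p_n)$ turns multiplication of the series $1+a_1Y+\dots+a_nY^n$ modulo $Y^{n+1}$ into addition. Hence it sends $\Ok^n$ onto a lattice $\Gamma\subseteq\Ok^n$, whose index equals the constant Jacobian of the map. For $\xi\in k_\infty^n$ and $a\in\Ok\setminus\{0\}$ put
$$
\cI(\xi,a)=\int_{f\in Z(T),\ f(0)=a}\psi(\xi\cdot p(f))\,da_1\cdots da_{e-1},\qquad\xi\cdot p=\sum_{i=1}^n\xi_ip_i.
$$
We shall apply Poisson summation on $\Gamma$. By \eqref{measure},
\begin{equation}\label{Ixi}
\cI(\xi,a)=\sum_{(\ell_v)}\int_{\Nm(x)\leq T}\prod_v|x|_v^{e-1}\Psi_v(x_v)\,d^\times x_v,
\end{equation}
where
$$
\Psi_v(x)=\iint\Pi(g,f_-)\,\psi(\xi_v\cdot p(f_+))\,\psi(\xi_v\cdot p(f_-))\,dg\,df_-.
$$
If $\xi$ is a non-zero vector of the dual lattice $\Gamma^*\subset k^n$, let $j$ be the largest index with $\xi_j\neq0$, and let $Q$ be a large constant times $\|\xi\|^m$. As $\xi_j$ lies in a fixed fractional ideal, we have $|\xi_{j,v}|\gg\|\xi\|^{1-m}\gg1/Q$ for all $v$.

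\begin{lemma}\label{lemlocal}
Let $e$ be large in terms of $n$ and $K$, and put $\delta_v=(1+\|\xi_v\|)^{-K}$.
\begin{enumerate}[\upshape(a)]
\item For all $\xi\in k_\infty^n$ we have $\Psi_v(x)\ll\delta_v$.
\item If $\ell_v=1$, then $\Psi_v(x)=\psi\left(\sum_i\xi_{i,v}(-x)^i\right)A_v(1/x,a_v/x)$, where $A_v$ has $C^K$-norm $O(\delta_v)$.
\item If $\ell_v\neq1$ and $0\neq\xi\in\Gamma^*$, then $\Psi_v(x)\ll\delta_vQ^2|x|^{-(d_v+1)/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $v$. Suppose first that $\ell>e/2$, and fix $f_-$. Put $b_i=a_i(f_+)/x$, the coefficient of $z^i$ in $g$; in particular $b_0=1/x$. By Lemma \ref{lemsmooth}, $(b_1,\dots,b_n)$ has a density of bounded support and bounded $C^{K+2}$-norm. For $1\leq l\leq n$, the vector field $\sum_{i=l}^nb_{i-l}\,\partial/\partial b_i$ is divergence free and has bounded coefficients. It is the infinitesimal multiplication by $1+\epsilon Y^l$, so it sends $\xi\cdot p(f_+)$ to the constant $-l\xi_l$. Also $\partial/\partial b_j$ sends $\xi\cdot p(f_+)$ to $-j\xi_jx$. Integrating by parts $K$ times along one of the former fields gives (a). Two further integrations in $b_j$ give (c).

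Now let $\ell\leq e/2$. We integrate over $f_-$ first. By Lemma \ref{lemsmooth}, with $2K$ in place of $K$, the result is a polynomial in the real coordinates of $g$, whose coefficients are functions of $a/x$ with $C^K$-norm $O(\delta)$. This gives (a) and (b), and also (c) when $|x|\leq2$. It remains to integrate over $g$ when $\ell\geq2$ and $|x|>2$.

If $j=1$, we use \eqref{schur} twice and write $g=zg_1+x^{-1}g_1^*$ and $g_1=zg_2+yg_2^*$, with $|y|<1$ and $g_2\in\cS_{\ell-2}$. Then
$$
-p_1(f_+)=xg'(0)=xy+g_2(0)\overline y+(g_2^*)'(0),\qquad|g_2(0)|\leq1.
$$
For fixed $g_2$, the integral over $y$ is the Fourier transform of a polynomial on the unit ball of $\R^d$, at a frequency $\gg|\xi_1x|$. It is therefore $O(\delta|\xi_1x|^{-(d+1)/2})$.

If $j\geq2$, we fix all coefficients of $g$ but $g'(0)$ and put $u=xg'(0)=a_1(f_+)$. This substitution gives a factor $|x|^{-d}$. The variable $u$ runs over a semialgebraic set of bounded complexity in $|u|\ll|x|$, and $\xi\cdot p(f_+)$ is a polynomial $h(u)$ of degree $j$ with leading coefficient $\pm\xi_j$. For $d=1$, van der Corput's lemma bounds the integral over $u$ by $O(\delta|\xi_j|^{-1/j})=O(\delta Q)$, as required.

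For $d=2$, the points within distance $1$ of a zero of $h'$ contribute $O(\delta)$. Consider the points whose distance from the nearest zero lies in $[\varrho,2\varrho]$, where $\varrho\geq1$. They lie in $j-1$ discs of radius $2\varrho$ and satisfy $|h'|\geq|\xi_j|\varrho$. Split this set according to which partial derivative of $\re h$ is larger in modulus. Each line in the corresponding direction meets it in $O(1)$ intervals on which that derivative is monotonic. The first derivative test then gives a total of $O(\delta/|\xi_j|)$. Only $O(\log|x|)$ dyadic values of $\varrho$ occur. So $\Psi(x)\ll\delta Q|x|^{-2}\log|x|$, which implies (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{propfirst}]
Take $K>2m^2+mn$, large enough for Lemma \ref{lemcurv}, and let $0\neq\xi\in\Gamma^*$. We split \eqref{Ixi} with the weights $\prod_v\phi(|x_v|/R_v)$. A shape contributes only if $X\ll T$ and $|a_v|\leq2R_v$ for all $v$, which leaves $O(X)$ values of $a$.

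Let $I$ be the set of places with $\ell_v=1$ and $R_v\geq Q$. For $v\notin I$ the bound of Lemma \ref{lemlocal}(c) holds; if $\ell_v=1$, this follows from (a). If $I$ is not empty, we fix $x_v$ for $v\notin I$ and put $x_v=R_vu_v$ for $v\in I$. By the choice of $Q$, the phase in (b) is $\xi_{j,v}R_v^jh_v(u_v)$ with $h_v$ close to $(-u)^j$. So Lemma \ref{lemcurv} gives a factor $(Q/\max_{v\in I}R_v)^{(m_I+1)/2}$. We have
$$
\Bigl(\max_{v\in I}R_v\Bigr)^{-(m_I+1)/2}\prod_{v\notin I}R_v^{-(d_v+1)/2}\leq X^{-1/2}\Bigl(\max_vR_v\Bigr)^{-1/2},
$$
where the first factor is omitted if $I$ is empty. Among the shapes of size $X$, there are $O((i+1)^q)$ with $\max_vR_v\asymp2^iX^{1/m}$. Hence
\begin{equation}\label{sumxi}
\begin{split}
\sum_{a\neq0}|\cI(\xi,a)|&\ll Q^{2m}\|\xi\|^{-K}\sum_{(R_v):\,X\ll T}X^{e-1/2}\Bigl(\max_vR_v\Bigr)^{-1/2}\\
&\ll\|\xi\|^{2m^2-K}T^{e-\gamma}.
\end{split}
\end{equation}
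This is summable over $\xi$. The term $\xi=0$ of $c_k^{e-1}\sum_{a\neq0}\sum_{\xi\in\Gamma^*}\cI(\xi,a)$ is $\cN_0(T)+O(T^{e-1}(\log T)^q)$.

It remains to justify Poisson summation. For fixed $a$, consider the volume of the slice of $Z(T)$ with given $a_e=a$ and $p_1,\dots,p_n$, as a function of $(p_1,\dots,p_n)$. By Lemma \ref{lemlocal}(a), it agrees almost everywhere with a continuous function to which Poisson's formula applies. As $\cM$ is continuous, that function lies everywhere between the slice volumes of $\{\cM<T\}$ and $\{\cM\leq T\}$, which are lower and upper semicontinuous respectively. We apply \eqref{sumxi} with $T'>T$ in place of $T$ and let $T'$ decrease to $T$.
\end{proof}

\section{A sum over the constant coefficient}\label{secconst}

In this section we study $\cN_0(T)$. By \eqref{measure} and \eqref{rho}, apart from the term $a=0$ it equals
\begin{equation}\label{N0}
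c_k^{e-1}\sum_{a\in\Ok\setminus\{0\}}\sum_{(\ell_v)}\int_{\Nm(x)\leq T}\prod_v|x|_v^{e-1}\rho_{\ell_v}(1/x_v,a_v/x_v)\,d^\times x_v.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemjump}]
If $0<\ell_v<e$ for some $v$, the condition $T^-<\Nm(x)\leq T^+$ confines $\log|x_v|$ to an interval of length $O(1/T)$. These terms contribute $O(T^{e-1+\epsilon})$.

In the other terms each $a$ has weight $O(T^{e-1})$, and $\Nm(x)$ equals $h(a)=\prod_v\max\{1,|a|_v\}$. Up to sign, $h(a)$ is a product of some of the $\sigma a$, where $\sigma$ runs over the embeddings of $k$. So it is an integer of the Galois closure of $k$, and its conjugates have modulus at most $h(a)\leq2T$. Two distinct values differ by at least $(4T)^{1-m!}$, and therefore at most one value $h$ lies in $(T^-,T^+]$. If $h(a)=h$, then a conjugate of $a$ divides $h$. The divisor bound leaves $O(T^\epsilon)$ ideals $(a)$, and each has $O((\log T)^q)$ generators with $h(a)\leq2T$.
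\end{proof}

We now express $D(T)$ through smooth sums. Let $K$ be large in terms of $m$. Let $I$ be a set of places, $c\in k_\infty^\times$ and $U=\Nm(c)$. Let $w$ be a function on $k_\infty$ of bounded $C^K$-norm, supported where $|u_v|\leq2$ for all $v$ and $|u_v|\geq\frac12$ for $v\in I$. Put
$$
\cD(g)=\sum_{a\in\Ok}g(a/c)-c_kU\int g(u)\,du,
$$
and
$$
\cE(Y)=\cD\left(w\,1_{\Nm_I\leq Y}\right),\qquad S(t)=\cD\left(w\,\Nm_I^{it}\right).
$$
We assume that $U\gg1$ if $I$ is empty. Then $\cE(Y)\ll U$ and $S(t)\ll U$ by \eqref{box}.

Insert the weights $\prod_v\phi(|x_v|/R_v)$ in \eqref{N0}, and let $I=\{v:\ell_v>e/2\}$. For $v\notin I$ we fix $x_v$ and put $c_v=x_v$. For $v\in I$ we fix instead $y_v=a_v/x_v$ and put $c_v=R_vy_v$. The function $J_\ell$ vanishes on $|y|=1$ to order at least $\lfloor(\ell-1)/2\rfloor$. So, by \eqref{rho}, if $e$ is large the integrand is $X^{e-1}w(a/c)$ with $w\geq0$ as above. The same description applies to $\Vol Z(T)$. Up to $O(T^{e-1}(\log T)^q)$, we obtain
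\begin{equation}\label{super}
D(T)=c_k^{e-1}\sum_{(\ell_v)}\ \sum_{(R_v):\,X\ll T}X^{e-1}\int\cE(Y)\prod_{v\notin I}d^\times x_v\prod_{v\in I}d^\times y_v.
\end{equation}
Here $|x_v|\asymp R_v$ and $|y_v|\leq1$, and for $\ell_v=e$ the measure $d^\times y_v$ is the unit mass at $1$. The function $w$ and the point $c$ depend on these parameters but not on $T$, and
$$
Y=T\prod_{v\in I}R_v^{-d_v}\prod_{v\notin I}|x|_v^{-1},\qquad U\asymp X\,\Nm_I(y).
$$

\begin{lemma}\label{lemmodel}
We have $S(t)\ll(1+|t|)^{m_I/2}$. If $w\geq0$, then uniformly in $Y>0$,
$$
\cE(Y)\ll U^{1-\frac2{m+1}},\qquad\|\cE\|_Y\ll U^{1-\min\{\gamma,2/m\}+\epsilon},
$$
and, under the Lindel\"of hypothesis, $\cE(Y)\ll U^{1/2+\epsilon}$ and $\|\cE\|_Y\ll U^{1-\gamma+\epsilon}$.
\end{lemma}

\begin{proof}
We may assume that $U\geq1$. By Poisson summation, $\cD(g)=c_kU\sum_\zeta\widehat g(\zeta)$, where $\zeta$ runs over the non-zero points of $c\,\dual$. Write $\zeta=(\zeta',\zeta'')$, with $\zeta'$ the part at $I$. By \eqref{box}, the number of points with $\|\zeta'\|\leq Z'$ and $\|\zeta''\|\leq Z''$ is $O((Z')^{m_I}(Z'')^{m-m_I}/U)$. For $\tau\geq1$ let $\beta_\tau(\zeta)=(1+\|\zeta'\|/\tau+\|\zeta''\|)^{-2m}$.

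The Hessian of $\log\Nm_I$ is non-degenerate. With $\tau=1+|t|$, stationary phase and integration by parts bound the Fourier transform of $w\Nm_I^{it}$ by $O(\tau^{-m_I/2}\beta_\tau)$. Summing over $\zeta$ gives the first claim. If $I$ is empty, this proves everything, so let $m_I\geq1$.

Smooth the indicator function of $\Nm_I\leq Y$ by averaging $\log Y$ over an interval of length $1/\tau$. As $w\geq0$, this gives upper and lower bounds for $\cE(Y)$ at a cost of $O(U/\tau)$. By Lemma \ref{lemcurv}, applied also to derivatives, the smoothed function has Fourier transform $O((1+\|\zeta'\|)^{-(m_I+1)/2}\beta_\tau)$. Hence
$$
\cE(Y)\ll U/\tau+\tau^{(m_I-1)/2}+\log2\tau.
$$
Taking $\tau=U^{2/(m_I+1)}$ gives $\cE(Y)\ll U^{1-2/(m+1)}$. If $m_I<m$, it even gives $\cE(Y)\ll U^{1-2/m+\epsilon}$, which implies the unconditional mean square bound.

For the remaining claims, note that $\cE(Y)=0$ for $Y<2^{-m}$ and $\cE(Y)=S(0)\ll1$ for $Y>2^m$. Plancherel's theorem, applied to $\cE(Y)/Y$ as a function of $\log Y$, gives
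\begin{equation}\label{planch}
\|\cE\|_Y^2\ll1+\int_\R\frac{|S(t)|^2}{1+t^2}\,dt,
\end{equation}
where $S$ is now formed with $w/\Nm_I$ in place of $w$.

Let $\chi$ run over the unitary characters of $k_\infty^\times/\Ok^\times$. The series $L_0(\sigma,\chi)=\sum\chi(a)\Nm(a)^{-\sigma}$, taken over the principal ideals $(a)$, is the average of the $L$-functions of the unramified Hecke characters that extend $\chi$. We use Fourier inversion on $k_\infty^\times/\Ok^\times$ and move the line of integration to a fixed $0<\sigma<1$. The pole accounts for the integral in $\cD$, and we get
\begin{equation}\label{hecke}
S(t)\ll U^\sigma\int|L_0(\sigma,\chi\Nm_I^{it})|\,\|\chi\|^{-K/m}\,d\chi,
\end{equation}
where the last factor bounds the Mellin transform of $w$.

Suppose that $I$ contains all places. The approximate functional equation and the mean value theorem for Dirichlet polynomials (\cite{IK}, Theorems 5.3 and 9.1) give the standard bound
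$$
\int_{-\tau}^\tau|L_0(\sigma+it,\chi)|^2dt\ll\|\chi\|^{O(1)}\tau^\epsilon\left(\tau+\tau^{1+m(1-2\sigma)}+\tau^{m(1-\sigma)}\right),
$$
where the exponent of $\|\chi\|$ depends only on $m$. All three exponents of $\tau$ are less than $2$ when $\sigma>1-\min\{\gamma,2/m\}$. Then \eqref{planch} and \eqref{hecke} give $\|\cE\|_Y\ll U^\sigma$.

Under the Lindel\"of hypothesis, \eqref{hecke} gives $S(t)\ll U^{1/2}(1+|t|)^\epsilon$ for every $I$. Smoothing as above with $\tau=U$ and applying Fourier inversion in $\log Y$, we get $\cE(Y)\ll U^{1/2+\epsilon}$. In \eqref{planch} we use this bound on $S(t)$ for $|t|\geq U^{1/m}$, and the first claim for $|t|\leq U^{1/m}$. This gives $\|\cE\|_Y^2\ll U^{1-1/m+\epsilon}$, as required.
\end{proof}

\begin{lemma}\label{lemlower}
If $e$ is large in terms of $m$, then $\|D\|_T\gg T^{e-\gamma}(\log T)^q$.
\end{lemma}

\begin{proof}
Let $\phi_0$ be smooth, positive on $(1,2)$ and zero elsewhere. For $t\asymp T^{1/m}$ put
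$$
G(t)=\int\phi_0(Y/T)\,Y^{1-e+it}\,dD(Y).
$$
Integration by parts and Plancherel's theorem give
$$
\int_{t\asymp T^{1/m}}|G(t)|^2dt\ll T^{2/m+2-2e}\|D\|_T^2.
$$
So it suffices to show that $|G(t)|\gg t^{m/2}(\log T)^q$ on an interval of length $\gg T^{1/m}$.

Decompose $G(t)$ as in \eqref{super}. Only shapes with $X\asymp T$ occur, and $X^{e-1}\cE(Y)$ is replaced by a sum $S(t)$ times a factor of modulus one. We have $S(t)\ll\min\{U,t^{m_I/2}\}$. So the terms with $m_I<m$ contribute $O(t^{(m-1)/2}T^\epsilon)$. Suppose that $m_I=m$ but $\ell_v<e$ for some $v$. For fixed $a$, the integrand is $|y|_v^{-it}$ times a function with bounded derivatives in $\log|y_v|$. One integration by parts in $\log|y_v|$ gives $1/t$ times terms of the same form, one of which comes from $|y_v|=1$. These terms contribute $O(t^{m/2-1}T^\epsilon)$.

There remains the case where $\ell_v=e$ for all $v$. By Poisson summation, its contribution is a positive constant times
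$$
\sum_{0\neq\xi\in\dual}\int\phi_0(\Nm(a)/T)\prod_vJ_e(1/a_v)\,\Nm(a)^{it}\,\psi(-\xi a)\,da.
$$
The phase has the single stationary point $a=t/(2\pi\xi)$. It is non-degenerate, and its signature does not depend on $\xi$. We apply stationary phase shape by shape. In each shape, $O(1)$ frequencies satisfy $|\xi_v|R_v\ll t$ for all $v$, and each of them gives an error $O(t^{m/2-1})$. The other frequencies give $O(1)$ in total, by integration by parts. We obtain
$$
c(t)\,t^{m/2}\sum_{0\neq\xi\in\dual}\Nm(\xi)^{-1-it}\,\phi_0\left(\frac{(t/2\pi)^m}{T\,\Nm(\xi)}\right)\prod_vJ_e\left(\frac{2\pi\xi_v}t\right)+O(t^{m/2-1}T^\epsilon),
$$
where $|c(t)|$ is a positive constant.

Let $n_0<n_1$ be the two smallest values of $\Nm(\xi)$. Restrict $(t/2\pi)^m/T$ to a fixed compact subinterval of $(n_0,\min\{n_1,2n_0\})$. Then only the terms with $\Nm(\xi)=n_0$ survive, and they all have the same argument. By Dirichlet's theorem, $\gg(\log T)^q$ of them satisfy $|2\pi\xi_v/t|\leq\frac12$ for all $v$. This proves the claim.
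\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We take $e_0(m)$ so large that all the preceding results apply.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $V(a)$ be the volume of the slice $a_e=a$ of $Z(T)$. Rotating the roots shows that it depends only on $|a|$. By \eqref{schur}, we have $\Vol\cS_{e-1}=\pi^{e-1}/(e-1)!$. Separating the terms $\ell=0$ and $\ell=e$ in \eqref{N0}, we find for $|a|^2\leq T$ that
$$
V(a)=\frac{\pi^{e-1}}{(e-1)!}\,\bigl||a|^2-1\bigr|^{e-1}+\sum_{\ell=1}^{e-1}\int_{\max\{1,|a|\}<|x|\leq\sqrt T}|x|^{2e-4}\rho_\ell(1/x,a/x)\,dx.
$$
By \eqref{rho}, the last sum is a Lipschitz function of $|a|$ with constant $O(T^{e-3/2})$, and it vanishes at $|a|^2=T$. Partial summation gives
$$
D(T)=\frac{(\pi c_k)^{e-1}}{(e-1)!}(T-1)^{e-1}\cR_k(T)+O\left(T^{e-3/2}\int_0^T\frac{|\cR_k(Y)|}{\sqrt Y}\,dY\right).
$$
We now use the Hardy--Voronoi expansion; see Bleher \cite{Bleher} for general ovals. It says that, in the Besicovitch mean square sense,
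\begin{equation}\label{voronoi}
u^{-1/2}\cR_k(u^2)=c\sum_{l\geq1}r_k(l)\,l^{-3/4}\cos\left(c'\sqrt l\,u-\tfrac{3\pi}4\right).
\end{equation}
Here $c,c'>0$ depend on $k$, and $r_k(l)$ is the number of elements of $\Ok$ of norm $l$; note that $\dual$ is similar to $\Ok$. In particular $\int_0^Y|\cR_k|\ll Y^{5/4}$ for $Y\geq1$, so the error term above is $O(T^{e-3/4})$. The theorem follows from Corollary \ref{corD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $0<\vartheta<1$, and suppose that $\cE(Y)\ll U^\vartheta$ for all the sums in \eqref{super}. Since $\int_{|y|\leq1}|y|_v^\vartheta\,d^\times y$ converges, summing over the shapes gives $D(T)\ll T^{e-1+\vartheta}(\log T)^q$. By Minkowski's inequality, the same implication holds for $\|\cE\|_Y$ and $\|D\|_T$. All the upper bounds now follow from Lemma \ref{lemmodel} and Corollary \ref{corD}.

If $q\geq1$, the lower bound follows from Lemma \ref{lemlower} and Corollary \ref{corD}, because $(\log T)^q$ tends to infinity. Let $q=0$. For a finite set $\mathcal P$ of primes, consider the Riesz product
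$$
\Omega(u)=\prod_{p\in\mathcal P}\left(1+\cos\left(c'\sqrt p\,u-\tfrac{3\pi}4\right)\right)\geq0.
$$
The square roots of the squarefree integers are linearly independent over $\Q$. So, as $T$ tends to infinity, the mean of $\Omega$ over $[\sqrt T,\sqrt{2T}]$ tends to $1$. For the same reason, the mean of the product of $\Omega$ and \eqref{voronoi} tends to $\frac c2\sum_{p\in\mathcal P}r_k(p)p^{-3/4}$. A positive proportion of the primes are norms from $\Ok$, so this sum can be made as large as we like. Fix $\mathcal P$ so that it outweighs the implied constant of Theorem \ref{thm2}. Then the mean of $\Omega(u)\,u^{3/2-2e}E(u^2)$ is at least $1$ for all large $T$. As $\Omega$ is bounded, we conclude that $\|E\|_T\gg T^{e-3/4}$.
\end{proof}

\end{document}
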